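\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\d{{\rm d}}
\begin{document}

\title{Fluctuation-Induced Interactions between Rods on a Membrane, from Contact to Large Separations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain exact results for the thermal interaction of rigid rods on a tensionless membrane. The free energy of any number of collinear rods is found in closed form, for all lengths and gaps. For rods about to touch at arbitrary angles, it is found up to a bounded remainder. In every configuration the binding is at least twice that on a film under tension, with equality only for collinear rods. At large distances the angular factor is $1+4\sin^2\theta_1\sin^2\theta_2$. This corrects the squared quadrupolar law of Golestanian, Goulian, and Kardar, and favors rods lying side by side.
\end{abstract}
\maketitle

Many objects that bind to biological membranes are long and stiff. Examples are cytoskeletal filaments, amyloid fibrils, and adsorbed nanorods. Whether they form chains, bundles, or asters depends on how their interactions vary with distance and orientation. Part of the interaction is transmitted by the membrane: a rigid inclusion suppresses thermal undulations, and the entropy lost depends on where the other inclusions are.

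On large scales a nearly flat surface of height $u({\bf r})$ has the energy
\begin{equation}
{\cal H}_M=\frac{\kappa}{2}\int\d^2r\,(\nabla^2u)^2
\qquad\text{or}\qquad
{\cal H}_F=\frac{\sigma}{2}\int\d^2r\,(\nabla u)^2,
\label{H}
\end{equation}
according to whether rigidity or tension dominates. As in Ref.~\cite{GGK}, we call the first surface a membrane and the second a film. Two distant disks on a membrane attract as $1/R^4$ \cite{GBP}. This result has been extended to anisotropic and many-body interactions of small inclusions \cite{PL,DF}, to higher multipoles \cite{YRD}, and numerically to all separations of two disks \cite{Lin}.

Less is known about rods. Golestanian, Goulian, and Kardar \cite{GGK,GGK2} considered two rods of lengths $L_1,L_2\ll R$, at angles $\theta_1,\theta_2$ to the line through their centers. They reported the potential $-k_BTL_1^2L_2^2/(128R^4)$, multiplied by $\cos^2(\theta_1+\theta_2)$ for a film and by $\cos^2[2(\theta_1+\theta_2)]$ for a membrane. Long parallel rods were treated in Refs.~\cite{Gol,BRF}, and the latter also gives numerical results for parallel rods of finite length. For films, conformal mapping solves the problem of two needles at all distances \cite{BEK,EB}. That method does not carry over to ${\cal H}_M$. We know of no closed form for finite rods on a membrane, nor of a contact law for rods that are not parallel.

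In this letter we supply both, and we correct the long-distance law. The membrane model is that of Ref.~\cite{GGK}. There are $N$ disjoint rectangles, on each of which $u$ is an affine function with free coefficients, and their widths are sent to zero. On a film we let each rod move vertically without tilting. The interaction free energies $V_M$ and $V_F$ vanish at infinite separation. We state the four results, derive them, and end with some consequences.

First, for two distant rods,
\begin{equation}
V_M=-\frac{k_BT}{64}\,\frac{L_1^2L_2^2}{R^4}
\left(1+4\sin^2\theta_1\sin^2\theta_2\right)+O(1/R^6).
\label{far}
\end{equation}
The expression of Refs.~\cite{GGK,GGK2} is one of four terms that add up to Eq.~(\ref{far}).

Second, for any number of rods with any lengths, positions, and orientations,
\begin{equation}
V_M\le 2V_F,
\label{ineq}
\end{equation}
with equality if and only if all the rods lie on one line.

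Third, let collinear rods occupy the intervals $[a_i,b_i]$, with $a_1<b_1<\dots<a_N<b_N$, and put $y(z)^2=\prod_i(z-a_i)(z-b_i)$. The full many-body free energy is given by
\begin{equation}
e^{V_M/k_BT}=\prod_{i<j}\left[(a_j-a_i)(b_j-b_i)(a_j-b_i)(b_j-a_i)\right]^{1/4}
\det_{1\le i,j\le N-1}\left[\int_{a_i}^{b_i}\frac{x^{j-1}\,\d x}{\pi|y(x)|}\right].
\label{line}
\end{equation}
For two rods with a gap $d$ between their tips this reads
\begin{equation}
V_M=k_BT\ln\left[\frac2\pi(1-\lambda)^{1/4}K(\lambda)\right],
\qquad \lambda=\frac{L_1L_2}{(L_1+d)(L_2+d)},
\label{two}
\end{equation}
where $K(\lambda)=\int_0^{\pi/2}(1-\lambda\sin^2\vartheta)^{-1/2}\d\vartheta$.

Fourth, let $N$ rods lie on distinct rays from a common origin, with fixed angles $\alpha_1,\dots,\alpha_N$ between successive rays. Each rod extends from a distance of order $d$ to a distance of order $L$. As $\Lambda=\ln(L/d)\to\infty$,
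\begin{equation}
\frac{V_M}{k_BT}=-\Bigl[\,\sum_{j=1}^N\gamma(\alpha_j)+\frac N8-\frac16\Bigr]\Lambda+(N-1)\ln\Lambda+O(1),
\label{star}
\end{equation}
where
\begin{equation}
\gamma(\alpha)=\frac{\pi}{12\alpha}-\int_0^\infty\frac{\d k}{2\pi}
\ln\left[1-\frac{k^2\sin^2\alpha}{\sinh^2k\alpha}\right].
\label{gamma}
\end{equation}
If instead the tip of one rod is at a distance $d$ from the side of another, at a fixed angle $0<\alpha<\pi$ and a distance of order $L$ from both its ends, then
\begin{equation}
\frac{V_M}{k_BT}=-\Bigl[\gamma(\alpha)+\gamma(\pi-\alpha)+\frac1{24}\Bigr]\Lambda+\ln\Lambda+O(1).
\label{tee}
\end{equation}

To derive these results we impose the constraints with auxiliary fields \cite{LK}. As shown in Ref.~\cite{GGK}, the partition function becomes an integral over ``charges'' $\rho_i$ on the inclusions, each with zero total charge and dipole moment. Its weight is $\exp[-(k_BT/2\kappa)\|\sum_i\rho_i\|^2]$, where
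\begin{equation}
\|\rho\|^2=\iint\d^2r\,\d^2r'\rho({\bf r})G({\bf r}-{\bf r}')\rho({\bf r}')
=\int\frac{\d^2q}{(2\pi)^2}\frac{|\hat\rho({\bf q})|^2}{q^4},
\qquad G=\frac{r^2\ln r}{8\pi}.
\label{norm}
\end{equation}
Let $X_i$ be the Hilbert space of distributions of finite norm supported on inclusion $i$, and $P_i$ the orthogonal projection onto it. On $\bigoplus_iX_i$ the form $\|\sum_i\rho_i\|^2$ is represented by the operator $\Gamma$ with blocks $P_iP_j$. Dividing by the partition functions of the isolated inclusions gives
\begin{equation}
V=\tfrac12k_BT\ln\det\Gamma .
\label{det}
\end{equation}
The diagonal blocks are identities. The others are of trace class, since $G$ is smooth away from the origin. Charges with disjoint supports cannot cancel, so $\Gamma$ is positive and invertible. Thus Eq.~(\ref{det}) needs no cutoff.

As the widths go to zero, each $X_i$ decreases to the space of charges on a segment, and the projections converge strongly. The corresponding compressions of the trace-class operator $\Gamma-1$ converge in trace norm. We may therefore set the widths to zero in Eq.~(\ref{det}). If $P'$ projects onto $X_1+\dots+X_{N-1}$, block elimination gives
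\begin{equation}
V(1,\dots,N)=V(1,\dots,N-1)+\tfrac12k_BT\ln\det(1-P_NP'P_N).
\label{schur}
\end{equation}
The last determinant equals $\det(1-P'P_NP')$, and cannot increase when either subspace is enlarged. Hence lengthening a rod never raises $V$.

Let $s$ and $n$ be coordinates along and across a rod. A charge on the segment is a finite sum of derivatives of $\delta(n)$, and derivatives of order two or more have infinite norm. The conditions on the moments then give $\rho=w_\parallel''(s)\delta(n)+w_\perp'(s)\delta'(n)$, with a vector ${\bf w}$ supported on the rod. Integrating Eq.~(\ref{norm}) over the transverse wave number, we find
\begin{equation}
\int\d^2r\,\rho\,u=\int\d s\;{\bf w}\cdot\partial_s\nabla u,
\qquad
\|\rho\|^2=\frac14\int\frac{\d q}{2\pi}\,|q|\,|\hat{\bf w}(q)|^2 .
\label{w}
\end{equation}
The component $w_\parallel$ prevents bending, and $w_\perp$ prevents twisting. They have the same norm. With $s=(L_i/2)\cos\vartheta$, the multiplier $|q|$ maps $\sin l\vartheta$ to $2l\sin l\vartheta/(L_i\sin\vartheta)$ on the rod. An orthonormal basis for each component is therefore
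\begin{equation}
f_l=\sqrt{8/\pi l}\,\sin l\vartheta\quad(l\ge1),
\qquad \int f_l\,\d s=\sqrt{\pi/2}\,L_i\,\delta_{l1}.
\label{basis}
\end{equation}

We have $\nabla\nabla G=(\ln r+1+Q/2)/4\pi$, with the reflection matrix $Q=2\hat{\bf r}\hat{\bf r}-1$. The kernel coupling ${\bf w}(s)$ and ${\bf w}'(s')$ on different rods is thus
\begin{align}
{\cal K}&=-\frac1{4\pi}\,\partial_s\partial_{s'}\left(\ln r+\tfrac12Q\right)\nonumber\\
&=-\frac1{4\pi r^2}\left[\cos(\theta+\theta')+
\begin{pmatrix}2\sin\theta\sin\theta'&\sin(\theta+\theta')\\
\sin(\theta+\theta')&-2\sin\theta\sin\theta'\end{pmatrix}\right].
\label{kernel}
\end{align}
Here ${\bf r}$ joins the two points and defines the first axis, and $\theta,\theta'$ are the angles of the rods to it. For a film the Green's function is $-(\ln r)/2\pi$, and the charges are $-w'(s)\delta(n)$ with a scalar $w$. Up to a common factor of 2, which drops out of $\Gamma$, their norm is that of Eq.~(\ref{w}) and their coupling is the first term of Eq.~(\ref{kernel}).

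We can now obtain Eq.~(\ref{far}). For two rods $\det\Gamma=\det(1-MM^\dagger)$, where $M_{ll'}=\iint f_l{\cal K}f_{l'}\,\d s\,\d s'$. At large $R$, ${\cal K}$ has a convergent Taylor series in $s/R$ and $s'/R$. A power $s^p$ couples to $f_l$ only if $p-l+1$ is even and nonnegative. Hence $M_{ll'}=O(R^{-l-l'})$, with geometric bounds, and $M_{11}=\frac\pi2L_1L_2{\cal K}_0+O(R^{-4})$, where ${\cal K}_0$ is evaluated at the centers. It follows that
\[
V_M=-\frac{k_BT}2\left(\frac\pi2L_1L_2\right)^2{\rm tr}\,{\cal K}_0^2+O(1/R^6).
\]
The squares of the four entries of the bracket in Eq.~(\ref{kernel}) sum to $2+8\sin^2\theta_1\sin^2\theta_2$, which proves Eq.~(\ref{far}). The same steps reproduce the film potential of Ref.~\cite{GGK}.

The disagreement for membranes has a definite origin. The matrix element of the bracket between the normals to the two rods is $\cos[2(\theta_1+\theta_2)]$. Keeping only $w_\perp$ therefore gives exactly the earlier formula, including its prefactor. That calculation uses the least energy of a surface equal to ${\bf r}\cdot{\bf g}\cdot{\bf r}$ plus an affine function on a rod. Take ${\bf w}$ to be $f_1$ times a unit vector along $\partial_s\nabla u$, and apply $|\int\rho u|^2\le\|\rho\|^2\int(\nabla^2u)^2$. This gives
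\begin{equation}
\int\d^2r\,(\nabla^2u)^2\ge2\pi L_i^2\left(g_{sn}^2+g_{ss}^2\right).
\end{equation}
Equation (21) of Ref.~\cite{GGK2} contains the twisting term $g_{sn}^2$ but lacks the bending term $g_{ss}^2$.

To prove Eq.~(\ref{ineq}), use Cartesian components for all the ${\bf w}_i$ and write $\Gamma_M=A+B$. Here $A$ consists of two copies of $\Gamma_F$, and $B$ comes from the traceless matrix in Eq.~(\ref{kernel}). Rotate every vector ${\bf w}_i(s)$ by $\pi/2$, leaving the rods in place. By Eq.~(\ref{w}) this map is unitary. It preserves $A$ and reverses the sign of $B$. With $Z=A^{-1/2}BA^{-1/2}$, the positive operator $1+Z$ is thus unitarily equivalent to $1-Z$, and
\begin{equation}
V_M=2V_F+\tfrac14k_BT\ln\det(1-Z^2).
\end{equation}
The last term is strictly negative unless $B=0$. This requires $\sin\theta\sin\theta'=\sin(\theta+\theta')=0$ for all pairs of points on different rods, which holds precisely when the rods are collinear.

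For collinear rods we therefore have $e^{V_M/k_BT}=\det\Gamma_F$. We compute this determinant by varying the endpoints, and rescale the film kernel to $-\ln|x-x'|$. Move the charges with a velocity $v(x)$ that is affine on each rod. Their self-energies are unchanged, and the kernel varies by
\[
-\frac{v(x)-v(x')}{x-x'}=-\oint\frac{\d z}{2\pi i}\,\frac{v(z)}{(z-x)(z-x')}.
\]
The contour consists of a small loop around each rod. Consequently
\begin{equation}
\delta\ln\det\Gamma_F={\rm Tr}\,\Gamma_F^{-1}\delta\Gamma_F=-\oint\frac{\d z}{2\pi i}\,v(z)W(z,z),
\qquad W(z,\zeta)=\int\frac{\rho_\zeta(x)\,\d x}{z-x},
\label{var}
\end{equation}
where $\rho_\zeta$ is the unique charge that is neutral on each rod and has the potential $1/(\zeta-x)$ there, up to a constant on each rod. Differentiating this condition in $x$ shows that $W+(z-\zeta)^{-2}$ changes sign across the rods.

Let $\oint_i$ denote the loop around rod $i$. Choose polynomials $p_1,\dots,p_{N-1}$ of degree at most $N-2$ with $\oint_jp_i\,\d z/y=\delta_{ij}$ for $j<N$. They exist because a real polynomial whose $N-1$ periods vanish has a zero in each of $N-1$ rods. The solution has the form familiar from multi-cut matrix models \cite{Ake},
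\begin{equation}
W(z,\zeta)=-\frac1{(z-\zeta)^2}+\frac1{y(z)}\,\partial_\zeta\Bigl[\frac{y(\zeta)}{z-\zeta}-\sum_ip_i(z)\,y(\zeta)I_i(\zeta)\Bigr],
\end{equation}
where $I_i(\zeta)=\oint_i\d z/[(z-\zeta)y(z)]$, with $\zeta$ outside the loop. Indeed, this function is regular at $z=\zeta$, has the required sign change, and has at most inverse square root singularities at the endpoints. Its first $N-1$ periods vanish by construction, and the last vanishes because $W=O(z^{-2})$.

At coinciding arguments $W(z,z)=-y''/2y-\sum_ip_i\,(yI_i)'/y$. With $e,e'$ running over the endpoints,
\[
\frac{y''}{2y}=-\frac18\sum_e\frac1{(z-e)^2}+\frac14\sum_{e<e'}\frac1{(z-e)(z-e')}.
\]
In Eq.~(\ref{var}) the double poles cancel the pairs $e,e'$ that belong to the same rod. Enlarging loop $i$ to enclose the argument of $I_i$ changes $yI_i$ only by a constant, so $I_i$ may be taken analytic near every rod. The residues then give
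\begin{equation}
\delta\ln\det\Gamma_F=\frac14{\sum_{e<e'}}'\,\delta\ln(e'-e)+\frac12\sum_ev(e)\sum_ip_i(e)I_i(e),
\label{res}
\end{equation}
where the prime restricts the sum to endpoints of different rods.

On the other hand, the period matrix $\Omega_{ij}=\oint_iz^{j-1}\d z/y$ satisfies
\[
\delta\ln\det\Omega=\frac12\sum_ev(e)\sum_i\oint_i\frac{p_i(z)\,\d z}{(z-e)y(z)}.
\]
We may replace $p_i(z)$ by $p_i(e)$ here. The difference is the trace of the map $p\mapsto[p(z)-p(e)]/(z-e)$, which vanishes because the map lowers the degree. The last term of Eq.~(\ref{res}) is therefore $\delta\ln\det\Omega$, and Eq.~(\ref{line}) holds up to a constant factor. When the rods shrink to points $x_i$, its determinant tends to $\prod_{i<j\le N}(x_j-x_i)^{-1}$, so that both sides tend to 1. This proves Eq.~(\ref{line}). For $N=2$ the single integral is $(2/\pi)K(\lambda)[(a_2-a_1)(b_2-b_1)]^{-1/2}$, which gives Eq.~(\ref{two}).

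We turn to the contact laws. By the monotonicity noted after Eq.~(\ref{schur}), it suffices to prove Eq.~(\ref{star}) when every rod occupies $d\le r\le L$ on its ray $\varphi=\varphi_j$. In terms of $t=\ln(r/d)\in[0,\Lambda]$, all kernels depend only on $t-t'$. With $\hat w(k)=\int we^{ikt}\d t$, write
\begin{equation}
\Bigl\|\sum_j\rho_j\Bigr\|^2=\int\frac{\d k}{2\pi}\,\mu(k)\,\hat w^\dagger S(k)\hat w,
\qquad \mu(k)=\frac k4\coth\pi k .
\end{equation}
The $2N\times2N$ matrix $S$ has unit diagonal blocks, since the transform of $-\ln|2\sinh(t/2)|$ is $(\pi/k)\coth\pi k$. The kernels between distinct rays are smooth and decay exponentially. Thus $S-1$ is smooth and decays rapidly, together with its derivatives.

To find $S$, note that $\|\rho\|^2$ is the supremum of $|\int\rho u|^2/\int(\nabla^2u)^2$ over test functions $u$. We may require $u$ to vanish near the origin. Indeed, its affine part at the origin does not couple to $\rho$, and can be subtracted with a logarithmic cutoff at infinity. The $O(r^2)$ remainder can then be cut off near the origin. Both steps cost arbitrarily little energy. Now put $u=r\psi(t,\varphi)$, so that
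\[
\int\d^2r\,(\nabla^2u)^2=\int\d t\,\d\varphi\,\left[(\partial_t+1)^2\psi+\partial_\varphi^2\psi\right]^2 .
\]
The mode $e^{-ikt+im\varphi}$ has stiffness $\Delta_m=[k^2+(m-1)^2][k^2+(m+1)^2]$. The polar components of $\nabla u$ are $(\psi+\partial_t\psi,\partial_\varphi\psi)$. In these components,
\begin{equation}
\mu S=\frac{k^2}{2\pi}\sum_{m\in\mathbb Z}\frac{\xi_m\xi_m^\dagger}{\Delta_m},
\qquad \xi_m=\left((1-ik,\;im)\,e^{im\varphi_j}\right)_{j=1}^N .
\label{S}
\end{equation}

It follows that $\det\mu S=[k^4(1+k^2)]^N\det C$. Here $C$ is the response of $(\psi,\partial_\varphi\psi)$ at the points $\varphi_j$ to point sources and dipoles placed there, for the fourth-order operator on the circle with symbol $\Delta_m$. Its homogeneous solutions are $e^{(\pm k\pm i)\varphi}$. Consider functions that solve the equation on each arc, and label them by $\psi$ and its first three derivatives at the start of each arc. We need two linear maps of these $4N$ numbers.

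The first map gives the jumps of the same four quantities at the points $\varphi_j$. Its determinant is that of one minus the monodromy around the circle, namely $(2\sinh\pi k)^4$. The second gives $(\psi,\psi')$ at both ends of each arc, or equivalently their initial values and their jumps. Up to a sign, its determinant is the product over arcs of
\[
\omega'(\alpha_j)^2-\omega(\alpha_j)\omega''(\alpha_j)=\frac{\sinh^2k\alpha_j-k^2\sin^2\alpha_j}{4k^2(1+k^2)},
\]
where $\omega(\varphi)=(\cosh k\varphi\sin\varphi-k^{-1}\sinh k\varphi\cos\varphi)/[2(1+k^2)]$ is the solution with initial data $(0,0,0,1)$. When $\psi$ and $\psi'$ are continuous, the jumps of $\psi'''$ and $\psi''$ are the sources and dipoles. The second map composed with the inverse of the first is thus block triangular, with determinant $\pm\det C$. Since $S\ge0$, we obtain
\begin{equation}
\det S(k)=\frac{\tanh^{2N}\pi k}{(2\sinh\pi k)^4}\prod_{j=1}^N4\left(\sinh^2k\alpha_j-k^2\sin^2\alpha_j\right).
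\label{detS}
\end{equation}
We have $\sum_j\alpha_j=2\pi$, $\int_0^\infty\ln\tanh x\,\d x=-\pi^2/8$, and $\int_0^\infty\ln(1-e^{-x})\,\d x=-\pi^2/6$. Hence $-\int_0^\infty\ln\det S\,\d k/2\pi$ equals the bracket in Eq.~(\ref{star}).

It remains to control the ends of the interval $[0,\Lambda]$. Let $Y$ be the space of scalar functions of finite norm supported there, embedded in $L^2(\d k)$ by $w\mapsto(\mu/2\pi)^{1/2}\hat w$. Let $P$ project onto $Y$, componentwise for vectors. For a Hermitian matrix function $h(k)$, write ${\cal D}[h]=\ln\det(PhP)$ on the range of $P$, so that $V_M=\frac12k_BT\,{\cal D}[S]$. Call $h$ regular if it is smooth and positive definite, with $h-1$ and $h'$ of order $k^{-2}$ at infinity. For regular $h$ we prove the Szeg\H{o}-type formula
\begin{equation}
{\cal D}[h]=\Lambda\int_{-\infty}^\infty\frac{\d k}{2\pi}\ln\det h(k)+O(1).
\label{szego}
\end{equation}

Let $\chi_+$ and $\chi_-$ be trapezoids with ramps of unit width, equal to 1 on $[0,\Lambda]$ and $[1,\Lambda-1]$ respectively. Define
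\[
F_k^\pm(q)=\frac1{2\pi}\left[\frac{\mu(k)}{\mu(q)}\right]^{\pm1/2}\hat\chi_\pm(q-k).
\]
Then $F_k^-\in Y$, and Parseval's identity gives $(F_k^+,F)=F(k)$ for all $F\in Y$. The integral kernel of $P$ is therefore $\Phi_k(q)$, with $\Phi_k=PF_k^+$. The function $\mu$ is bounded away from zero, $\mu'$ and $\mu''$ are bounded, and $\int q^2|\hat\chi_\pm|^2\d q=4\pi$. Both $F_k^\pm$ thus lie within $O(1)$ in norm of $\hat\chi_-(q-k)/2\pi$, uniformly in $k$ and $\Lambda$. So does $\Phi_k=F_k^-+P(F_k^+-F_k^-)$. We conclude that
\begin{align}
&\int\d q\,\min(1,|k-q|^2)\,|\Phi_k(q)|^2=O(1),\label{est1}\\
&\|\Phi_k\|^2=2F_k^-(k)-\|F_k^-\|^2+\|\Phi_k-F_k^-\|^2=\frac\Lambda{2\pi}+O(1).\label{est2}
\end{align}
In evaluating $\|F_k^-\|^2$ we expanded $\mu(q)$ about $k$. The linear term drops out because $|\hat\chi_-|^2$ is even.

Equation (\ref{est2}) shows that ${\rm Tr}\,P(\ln h)P$ equals the right side of Eq.~(\ref{szego}). To compare this trace with ${\cal D}[h]$ we use an argument of Laptev and Safarov \cite{LS}. If $F$ is a unit eigenvector of $PhP$ with eigenvalue $\nu$, Taylor's theorem bounds $|(F,(\ln h)F)-\ln\nu|$ by a constant times $\|(h-\nu)F\|^2=\|(1-P)hF\|^2$. The sum of these squared norms over eigenvectors is
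\[
\frac12\iint\d k\,\d q\,|\Phi_k(q)|^2\,{\rm tr}\,[h(k)-h(q)]^2 .
\]
The trace in the integrand is at most a constant times $\min(1,|k-q|^2)[(1+k^2)^{-2}+(1+q^2)^{-2}]$. By Eq.~(\ref{est1}) the integral is $O(1)$, which proves Eq.~(\ref{szego}).

The matrix $S$ is not regular, since its determinant vanishes at $k=0$. Let $\Pi$ project onto the two-dimensional space in which all rods carry the same Cartesian vector. This space is spanned by $\xi_{\pm1}$ at $k=0$. Define $h$ by
\[
S=U^\dagger hU,\qquad U=\Pi+\eta\,(1-\Pi),\qquad \eta=\frac k{k+i}.
\]
Then $h$ is regular, as we now check from Eq.~(\ref{S}). It is smooth at $k=0$ because $(1-\Pi)\xi_{\pm1}=O(k)$ and $k^2/\Delta_{\pm1}=1/(k^2+4)$, while all other terms carry a factor $k^2$. The $\xi_m$ with $m\ge2$ span $\mathbb C^{2N}$, since the sequences $e^{im\varphi_j}$ and $me^{im\varphi_j}$ are linearly independent. This gives $h>0$ for $k\ne0$. At $k=0$ it confines null vectors to the range of $\Pi$, where the terms $m=\pm1$ exclude them. At infinity $h=1+(1-\Pi)/k^2$, up to rapidly decaying terms.

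Multiplication by $\eta$ sends $w$ to $f(t)=w(t)-\int_0^te^{t'-t}w(t')\,\d t'$, with inverse $w=f+\int_0^tf$. Enlarge $Y$ by one dimension, by allowing a tail proportional to $e^{-t}$ for $t>\Lambda$. Then $\eta Y$ is the hyperplane $\int f=0$ of the enlarged space, and $Y$ is another hyperplane. By interlacing, removing one dimension changes the log determinant of a compression of $h$ by at most $\sup_k\|\ln h\|$. The compression of $h$ to $UY^{2N}$ therefore has log determinant ${\cal D}[h]+O(1)$. Multiplicativity of determinants now gives ${\cal D}[S]={\cal D}[U^\dagger U]+{\cal D}[h]+O(1)$, that is,
\begin{equation}
{\cal D}[S]=\Lambda\int_{-\infty}^\infty\frac{\d k}{2\pi}\ln\det S+2(N-1)E(\Lambda)+O(1).
\label{E}
\end{equation}
Here $E={\cal D}[|\eta|^2]-\Lambda\int\ln|\eta|^2\,\d k/2\pi$ does not depend on the configuration. We can thus read it off from two collinear rods. In that case $\det S=\tanh^4\pi k$, and the first term is $-\Lambda/2$. The exact result (\ref{two}) gives ${\cal D}[S]=-\Lambda/2+2\ln\Lambda+O(1)$. Hence $E=\ln\Lambda+O(1)$, and Eq.~(\ref{star}) follows.

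For Eq.~(\ref{tee}), let rod 1 pass through the origin and let rod 2 point at it. We bound $\det(1-P_2P_1P_2)$ by changing the space $X_1$. First reduce it to the charges on two opposite pieces of rod 1, separated by a gap of order $d$. By Eq.~(\ref{schur}), $V_M$ is at most the difference between Eq.~(\ref{star}) for the angles $(\alpha,\pi-\alpha,\pi)$ and for $(\pi,\pi)$. Since $\gamma(\pi)=1/12$, this is the right side of Eq.~(\ref{tee}).

Next replace $X_1$ by the closed span of the charges on the two full open rays. This span contains $X_1$, because a logarithmic cutoff of ${\bf w}$ at one point costs arbitrarily little in the norm (\ref{w}). The full rays can be eliminated separately for each $k$. This gives $V_M\ge\frac12k_BT\,{\cal D}[S_*]$, where $S_*^{-1}$ is the $2\times2$ block for rod 2 of the three-ray matrix $S^{-1}$. Now
\[
|\eta|^2S^{-1}=(\eta\Pi+1-\Pi)\,h^{-1}(\eta\Pi+1-\Pi)^\dagger,
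\]
and $1-\Pi$ annihilates no nonzero vector carried by a single rod. Hence $S_*/|\eta|^2$ is regular, and Eq.~(\ref{E}) holds for $S_*$ with $2E$ in place of $2(N-1)E$. Finally, $\det S_*$ is the ratio of Eq.~(\ref{detS}) for the same two sets of angles. The lower bound thus agrees with the upper bound up to $O(1)$, which proves Eq.~(\ref{tee}).

Several limits provide checks. Equation (\ref{two}) expands as $-k_BT(\lambda^2+\lambda^3+\cdots)/64$, in agreement with Eq.~(\ref{far}) at $\theta_1=\theta_2=0$. Half of it, which is the film energy, reproduces the leading short- and long-distance forces found in Ref.~\cite{BEK} for the dual problem of aligned Neumann needles. The combination of periods and endpoint distances in Eq.~(\ref{line}) is known from the scalar field on a hyperelliptic curve \cite{Zam}. What is new is that it solves the membrane problem. For a narrow wedge, $\alpha\gamma(\alpha)$ tends to $-\int_0^\infty\ln[4e^{-2x}(\sinh^2x-x^2)]\,\d x/2\pi$. This is the amplitude $0.924$ of Ref.~\cite{BRF} for parallel rods that neither bend nor twist. The function $\gamma$ is the membrane counterpart of the corner coefficient of conformal field theory \cite{CP}, and its integrand contains the classical characteristic function of a biharmonic wedge \cite{Wil}.

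The results change the expected arrangement of the rods. The squared quadrupolar law made parallel and perpendicular pairs equally favorable, and suggested the formation of chains \cite{GGK}. By Eq.~(\ref{far}), a distant pair has a single best orientation, side by side, which is bound five times more strongly than end to end. The straight chain is also disfavored near contact. Since $\gamma(\alpha)\ge\pi/(12\alpha)$, the coefficient of $-\Lambda$ for two tips is at least $1/4$, with equality only at $\alpha=\pi$. For a tip against a side it exceeds $3/8$, and both coefficients diverge as the rods fold together.

These statements are exact for the quadratic energies (\ref{H}). They apply to real membranes when the gaps are large compared with the rod widths and the bilayer thickness, and all distances are small compared with $\sqrt{\kappa/\sigma}$ and the persistence length. We have not determined the bounded terms in the contact laws, nor found a closed form for non-collinear rods at intermediate distances. In that regime Eqs.~(\ref{det}), (\ref{basis}), and (\ref{kernel}) give a convergent determinant, and Eq.~(\ref{ineq}) gives a bound.

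\end{document}
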